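\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[The gaussoid ideal is not generated by quadrics]%
{The relations among principal and almost-principal minors \\
are not generated by quadrics}
\author{Claude}
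\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussian conditional independence is expressed in terms of the principal and
almost-principal minors of a symmetric $n \times n$ matrix. Boege, D'Alì,
Kahle and Sturmfels determined all quadrics in the prime ideal $J_n$ of
relations among these minors and conjectured that they generate it. We
disprove this conjecture for every $n \ge 5$, that is, in all open cases, by
an explicit cubic. No other constant can replace the degree two: although the
quadrics generate $J_n$ up to saturation, the largest degree of a minimal
generator grows at least linearly in $n$. It is at most $n^5$. The proofs
combine the action of the hyperoctahedral group with infinitesimal
perturbations in which some of the infinitesimals anticommute.
\end{abstract}

\maketitle

\section{Introduction}

Two components $\xi_i$ and $\xi_j$ of a regular Gaussian random vector are
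conditionally independent given a subvector $\xi_K$ exactly when the
almost-principal minor $\det \Sigma_{iK,jK}$ of the covariance matrix
vanishes. The principal minors of $\Sigma$ are all positive. Polynomial
identities between these two kinds of minors are therefore a source of
inference rules for conditional independence (CI). Matúš~\cite{Mat05} derived
from a quadratic identity the rules which became the definition of a
\emph{gaussoid} in~\cite{LM07}.

Gaussoids are modeled on matroids. There the relevant identities are those
among the maximal minors of a matrix, and all of them follow from the
quadratic Plücker relations. Likewise the relations among \emph{all} minors of
a symmetric matrix, which define the Lagrangian Grassmannian, are generated in
degree at most two. The problem becomes harder when only some minors are kept.
Bruns, Conca and Varbaro~\cite{BCV13} found minimal cubic relations among the
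minors of a fixed size of a generic matrix. For the principal minors of a
symmetric matrix, Oeding~\cite{Oed11} proved that the quartics of Holtz and
Sturmfels~\cite{HS07} are set-theoretic equations. For the principal minors of
non-symmetric matrices, Al~Ahmadieh and Vinzant~\cite{AV24} showed that no
finite list of equations suffices, up to symmetry, for all sizes.

The ideal $J_n$ of relations among the principal and almost-principal minors
of a symmetric $n \times n$ matrix was first studied by Kenyon and
Pemantle~\cite{KP14}. Boege, D'Alì, Kahle and Sturmfels~\cite{BDKS19} based
their geometric theory of gaussoids on it. They computed the space of all
quadrics in $J_n$ and conjectured that it generates the ideal, which has been
verified for $n \le 4$; see~\cite[Section~6]{BDKS19}. The conjecture would
give these quadrics the status that the Plücker relations have for matroids.
It is supported by the fact that they have the correct zero set.
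Kim~\cite{Kim25} reduced them to a list of restricted Plücker relations with
this property, and Ding and Kim~\cite{DK26} recently developed a counterpart
for the orthogonal Grassmannian.

We show that the conjecture fails for every $n \ge 5$, and that it cannot be
repaired by adding relations of any bounded degree. The failure is invisible
on the variety, because the quadrics define the correct scheme. Our method is
adapted from Boege's proof~\cite{Boe22} that the gaussoid axioms imply all
Gaussian inference rules with two antecedents. That proof uses the
hyperoctahedral group to reach a simple special case. It then perturbs a
diagonal matrix by independent infinitesimals and finds a monomial which
cannot cancel. We use the same two steps to prove that certain relations of
low degree do not exist.

Section~\ref{sec:Prelim} fixes the notation, and Section~\ref{sec:Main} states
the main theorem and outlines its proof. The two tools are developed in
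Sections~\ref{sec:Group} and~\ref{sec:Epsilon}. They are applied in
Section~\ref{sec:Proof}. In Section~\ref{sec:Remarks} we extend the lower
bound to larger families of minors and list what remains open.

\section{Preliminaries}
\label{sec:Prelim}

Throughout, $\KK$ is a field of characteristic zero and $N$ is a set of
$n \ge 2$ indices. As is customary in CI theory, we omit braces and union
signs, so that $ijK = \{i,j\} \cup K$. Juxtaposition binds more tightly than
set difference, and $\oplus$ is the symmetric difference. The symmetric group
on $d$ letters is~$\Sym_d$.

Let $S_N$ be the polynomial ring over $\KK$ in the variables $p_K$, for
$K \subseteq N$, and $a_{ij|K} = a_{ji|K}$, for distinct $i,j \in N$ and
$K \subseteq N \setminus ij$. We call $i$ and $j$ the \emph{ends} of
$a_{ij|K}$ and $K$ its \emph{conditioning set}. Let $\Sigma = (x_{ij})$ be a
symmetric matrix of indeterminates. We write $f \mapsto \ol f$ for the
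homomorphism $S_N \to \KK[\Sigma]$ given by
\[
  \ol p_K = \det \Sigma_{K,K}, \qquad \ol a_{ij|K} = \det \Sigma_{iK,jK}.
\]
Here $\ol p_\emptyset = 1$. In the second determinant, row $i$ and column $j$
come first and $K$ is ordered in the same way on both sides. The ideal $J_N$
is generated by all homogeneous $f$ with $\ol f = 0$, and $Q_N \subseteq J_N$
is generated by the quadrics among them. For $N = \{1, \dots, n\}$ we write
$J_n$ and $Q_n$.

A monomial in the $x_{ij}$ is a multigraph on $N$, with loops for the diagonal
entries. The terms of $\ol p_K$ are covers of $K$ by disjoint cycles, where
loops and doubled edges count as cycles. Sorting the terms of an
almost-principal minor by the path which joins its ends gives
\begin{equation} \label{eq:Path}
  \ol a_{ij|K} = \sum_{(k_1, \dots, k_r)} (-1)^r \,
    x_{ik_1} x_{k_1k_2} \cdots x_{k_rj} \; \ol p_{K \setminus k_1 \dots k_r}.
\end{equation}
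The sum extends over all sequences of distinct elements of $K$, and the empty
sequence contributes $x_{ij} \, \ol p_K$. With $j = i$, the right-hand side
equals $\ol p_{iK}$.

\begin{example} \label{Trinomials}
The shortest relations are the square and edge trinomials of~\cite{BDKS19},
such as
\[
  a_{ij|K}^2 - p_{iK} p_{jK} + p_K p_{ijK}
  \qquad\text{and}\qquad
  p_K a_{ij|kK} - p_{kK} a_{ij|K} + a_{ik|K} a_{jk|K}.
\]
Splitting off the first edge of each path in~\eqref{eq:Path} shows that $J_N$
also contains the Laplace expansions
\begin{equation} \label{eq:Laplace}
\begin{aligned}
  p_\emptyset a_{ij|K} - a_{ij|} \, p_K
    &+ \textstyle\sum_{k \in K} a_{ik|} \, a_{kj|K \setminus k}, \\
  p_\emptyset p_{iK} - p_i \, p_K
    &+ \textstyle\sum_{k \in K} a_{ik|} \, a_{ki|K \setminus k}.
\end{aligned}
\end{equation}
\end{example}

The \emph{weight} of $p_K$ or $a_{ij|K}$ is the vector in $\mathbb{N}^N$ which
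is $2$ on $K$, is $1$ on the ends, and is zero elsewhere. Weights add under
multiplication. The weight of a monomial $\nu$ is the degree sequence of every
multigraph in $\ol\nu$. Hence $J_N$ and $Q_N$ are graded by degree and weight.
By a \emph{form} we mean a polynomial which is homogeneous for both gradings.
Distinct variables have distinct weights, so $J_N$ contains no non-zero linear
form.

\section{Statement of the main result}
\label{sec:Main}

\begin{definition}
A form in $J_N$ is a \emph{minimal generator} if it does not belong to the
ideal generated by the forms of smaller degree in $J_N$. The largest degree of
a minimal generator of $J_n$ is denoted by~$\Delta(n)$.
\end{definition}

In this notation the conjecture of~\cite{BDKS19} reads $\Delta(n) = 2$. A
counterexample persists when the ground set is enlarged:

\begin{lemma} \label{Monotone}
Let $M \subseteq N$. A form in $S_M$ is a minimal generator of $J_M$ if and
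only if it is a minimal generator of $J_N$. In particular, $\Delta$ is
non-decreasing.
\end{lemma}

\begin{proof}
The ring $S_M$ is spanned by the forms whose weight vanishes outside $M$, and
$J_M = J_N \cap S_M$. Weights are non-negative. So if a product of two forms
has weight zero outside $M$, then so do both factors.
\end{proof}

Our smallest counterexample is the following cubic with $32$ terms:
\begin{equation} \label{eq:Cubic}
  F = \sum_{K \subseteq 34} \, \sum_{L \subseteq 12} (-1)^{|KL|} \;
    p_{1234 \setminus KL}
    \left( a_{12|5K} \, a_{34|L} - a_{12|K} \, a_{34|5L} \right).
\end{equation}

\begin{theorem} \label{MainThm}
Over every field of characteristic zero the following hold.
\begin{enumerate}
\item For every $n \ge 5$, the cubic $F$ lies in $J_n$ but not in $Q_n$.
\item There is a constant $c > 0$ such that $cn \le \Delta(n) \le n^5$ for all
$n \ge 2$. Moreover, $\Delta(n) \ge n/3 - O(n^{2/3})$ along an infinite
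sequence of values of $n$.
\end{enumerate}
\end{theorem}

Together with the cases $n \le 4$, which we quote from~\cite{BDKS19}, this
decides the conjecture for every~$n$.

\begin{corollary}
The ideal $J_n$ is generated by quadrics if and only if $n \le 4$. There is no
$d$ such that every $J_n$ is generated in degree at most $d$. \qed
\end{corollary}

To recognize a minimal generator, one has to control all relations of smaller
degree. For part~(1) these are quadrics. The hyperoctahedral group moves any
quadratic form to a weight in which the multigraphs are disjoint unions of
paths and cycles, and there the relations can be read off from single
coefficients.

For the lower bound in part~(2) we do not know the relations of smaller degree
and have to defeat them all at once. We substitute infinitesimals for the
variables of $S_N$. These are arranged so that, up to a high order, each
coefficient of the result is a combination of Taylor coefficients of actual
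minors. All relations up to that order then vanish under the substitution. A
dimension count produces a relation of higher degree which does not.

\section{Quadrics and the hyperoctahedral group}
\label{sec:Group}

Permutations of $N$ permute the variables of $S_N$ and preserve $J_N$. The
other generators of the hyperoctahedral group are the \emph{swaps}. For
$Z \subseteq N$ let $s_Z$ be the automorphism of $S_N$ with
\[
  s_Z(p_K) = (-1)^{|Z \cap K|} \, p_{K \oplus Z}, \qquad
  s_Z(a_{ij|K}) = (-1)^{|Z \cap K|} \, a_{ij|K \oplus (Z \setminus ij)}.
\]
It is the product of the commuting swaps $s_k$, $k \in Z$. By
\cite[Proposition~4.3]{Boe22}, applied over the field $\KK(\Sigma)$, there is
a symmetric matrix $\Sigma'$ such that
$\ol{s_Z(y)}(\Sigma) = \det \Sigma_{Z,Z} \cdot \ol y(\Sigma')$ for every
variable $y$; see also \cite[Section~3]{BDKS19}. Therefore swaps preserve
$J_N$ and $Q_N$. On a form of degree $d$, the swap $s_k$ changes the weight of
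$k$ from $w$ to $2d - w$ and leaves the other weights alone.

\begin{lemma} \label{Quadrics}
Let $f \in J_N$ be a form of degree two.
\begin{enumerate}
\item If four indices have odd weight, then $f = 0$.
\item Suppose that the weight is $1$ on $ij$, is $2$ on a set $M$ and is zero
elsewhere, so that
\[
  f = \sum_{K \subseteq M} b_K \, a_{ij|K} \, p_{M \setminus K}
    + \sum_{k \in M} \, \sum_{K \subseteq M \setminus k}
      c_{k,K} \, a_{ik|K} \, a_{kj|M \setminus kK}.
\]
Then there is a function $\phi \colon 2^M \to \KK$ with
$b_K = \phi(K) - \phi(M \setminus K)$ and $c_{k,K} = \phi(kK) - \phi(K)$.
\end{enumerate}
\end{lemma}

The quadrics of $J_N$ are classified in \cite{BDKS19} by representation
theory. We give a direct proof of the description needed here.

\begin{proof}
(1) After a swap all weights are at most $2$. Every monomial of $f$ is then of
the shape $a_{ij|K} \, a_{kl|L}$ with $ijK$ and $klL$ disjoint. Its image
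contains the graph which consists of a path from $i$ to $j$ through all of $K$
and a path from $k$ to $l$ through all of $L$. The two components of this
graph determine the monomial. So the graph cannot cancel, and $f = 0$.

(2) Let $k_1, \dots, k_r$ be an ordering of a subset $P \subseteq M$. Consider
the path $i, k_1, \dots, k_r, j$ together with a loop at each element of
$M \setminus P$. By~\eqref{eq:Path}, this graph occurs in the image of
$a_{ij|K} \, p_{M \setminus K}$ exactly if $K \supseteq P$, with coefficient
$(-1)^r$. It occurs in the image of $a_{ik|K} \, a_{kj|M \setminus kK}$
exactly if $k = k_t$ and $K \cap P = k_1 \dots k_{t-1}$ for some $t$, with
coefficient $(-1)^{r-1}$. Hence
\begin{equation} \label{eq:Chain}
  \sum_{K \supseteq P} b_K = \sum_{L \subseteq M \setminus P} \,
    \sum_{t=1}^r c_{k_t, \, k_1 \dots k_{t-1} L}.
\end{equation}
View $c_{k,K}$ as a label on the edge from $K$ to $kK$ of the Boolean lattice.
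For $P = M$, equation~\eqref{eq:Chain} says that all maximal chains have the
same sum of labels. Two saturated chains from $\emptyset$ to $K$ can be
continued to $M$ in the same way, so they have the same sum as well. Call it
$\phi(K)$. Then $c_{k,K} = \phi(kK) - \phi(K)$, and for arbitrary $P$ the
right-hand side of~\eqref{eq:Chain} telescopes to
\[
  \sum_{L \subseteq M \setminus P} \bigl( \phi(PL) - \phi(L) \bigr)
  = \sum_{K \supseteq P} \bigl( \phi(K) - \phi(M \setminus K) \bigr).
\]
Downward induction on $P$ yields $b_P = \phi(P) - \phi(M \setminus P)$.
\end{proof}

The swaps also show which part of the conjecture is true. The next statement
is a slight sharpening of the set-theoretic results in~\cite{BDKS19,Kim25}.

\begin{proposition} \label{Saturation}
The ideal $J_N$ is the saturation of $Q_N$ with respect to the ideal of all
variables. Thus $Q_N$ and $J_N$ define the same projective scheme.
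\end{proposition}

\begin{proof}
By~\eqref{eq:Laplace} and induction on $|K|$, the algebra
$S_N / (Q_N + \langle p_\emptyset - 1 \rangle)$ is generated by the $p_i$ and
the $a_{ij|}$. Their images in $\KK[\Sigma]$ are algebraically independent, so
this algebra embeds into $\KK[\Sigma]$. Hence a power of $p_\emptyset$
annihilates $J_N / Q_N$. Swaps carry this over to every $p_K$, and the square
trinomials to every $a_{ij|K}$. Finally, $J_N$ is saturated because it is
prime and contains no variable.
\end{proof}

\section{Anticommuting infinitesimals}
\label{sec:Epsilon}

Fix positive integers $m$, $d$ and $r_0$. In this section the ground set is
the disjoint union
\[
  N = U^1 \cup U^2 \cup U^3 \cup \{ v_i, w_i, z_i : 1 \le i \le d \},
  \qquad |U^1| = |U^2| = |U^3| = m.
\]
Put $U = U^1U^2U^3$. A \emph{triple} consists of one element from each of
$U^1$, $U^2$ and $U^3$. We think of it as a triangle. A \emph{system} $H$ is a
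set of triples, and $G(H)$ is the simple graph formed by their edges. Since
$G(H)$ is tripartite, each of its triangles is a triple.

\begin{definition}
A system $H$ is \emph{rigid} if its triangles are edge-disjoint and form the
only partition of the edges of $G(H)$ into triangles. It is
\emph{$r_0$-rigid} if all of its subsets of size at most $r_0$ are rigid.
\end{definition}

\begin{example}
For $m = 2$ the eight triples are the faces of an octahedron. Color them
alternately black and white. The four black faces are edge-disjoint, but they
do not form a rigid system, because the white faces cover the same edges. Any
three of them do.
\end{example}

We introduce commuting infinitesimals $\eps_1, \dots, \eps_d$ with
$\eps_i^2 = 0$. Over them we form the exterior algebra with generators
$\eta_1, \dots, \eta_d$ and one generator $\theta_T$ for each triple $T$.
Products over index sets, in a fixed order, are written $\eps_I$, $\eta_I$ and
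$\theta_H$. Let $E$ be the quotient by all $\theta_H$ for which $H$ is not
$r_0$-rigid. The products $\eps_I \theta_H \eta_{I'}$ with $r_0$-rigid $H$
form a $\KK$-basis of $E$.

Abbreviate $y_{T,i,j} = a_{v_iw_i|Tz_j}$. Elements of even degree in an
exterior algebra commute, so there is a homomorphism of $\KK$-algebras
\[
  \psi \colon S_N \to E, \qquad \psi(y_{T,i,j}) = \eps_i \, \theta_T \, \eta_j,
\]
which sends all other variables to zero.

\begin{lemma} \label{LowDegree}
Every form in $J_N$ of degree $r \le r_0$ lies in the kernel of $\psi$.
\end{lemma}

\begin{proof}
The image of a form of degree $r$ is a combination of basis elements
$\eps_I \theta_H \eta_{I'}$ with $|I| = |H| = |I'| = r$. Fix one of them. Then
$H = \{T_1, \dots, T_r\}$ is rigid, and after renumbering we may assume
$I = I' = \{1, \dots, r\}$. Up to sign the basis element is
$\omega = \prod_t \eps_t \theta_{T_t} \eta_t$. The monomials which $\psi$ maps
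to a non-zero multiple of $\omega$ are
\[
  \nu_{\pi,\rho} = \prod_{t=1}^r y_{T_t, \pi(t), \rho(t)}
  \quad\text{for } \pi, \rho \in \Sym_r, \qquad\text{and}\qquad
  \psi(\nu_{\pi,\rho}) = \sgn(\rho) \, \omega.
\]
Write $T_t = u^1_t u^2_t u^3_t$. For $\rho \in \Sym_r$ consider the squarefree
monomial
\[
  \mu_\rho = \prod_{t=1}^r x_{v_t w_t} \cdot
    x_{u^1_t z_{\rho(t)}} \, x_{z_{\rho(t)} u^2_t} \,
    x_{u^2_t u^3_t} \, x_{u^3_t u^1_t}.
\]
Its graph consists of $r$ isolated edges and of $G(H)$ with one edge of each
$T_t$ subdivided. For $g \in \KK[\Sigma]$ let $\Lambda(g)$ be the sum, over
all $\rho$, of $\sgn(\rho)$ times the coefficient of $\mu_\rho$ in $g$. We
claim that for each monomial $\nu \in S_N$ of degree $r$,
\begin{equation} \label{eq:Claim}
  \Lambda(\ol\nu) = (-2)^r \cdot
    \bigl(\text{the coefficient of $\omega$ in $\psi(\nu)$}\bigr).
\end{equation}
The lemma follows from this by linearity.

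We may assume that the weight of $\nu$ is the degree sequence of the
$\mu_\rho$, since otherwise both sides vanish. The $2r$ indices $v_t, w_t$
have weight one, so each of them is an end of a factor of $\nu$. As $\nu$ has
only $r$ factors, all of them are almost-principal and there are no further
ends. Hence each of $z_1, \dots, z_r$ lies in exactly one conditioning set. If
two of them lie in the same one, then exchanging them fixes $\ol\nu$ and
changes the sign of $\Lambda$, so both sides of~\eqref{eq:Claim} are zero.
Assume therefore that each factor contains exactly one $z_j$.

Suppose that $\mu_\rho$ is a product of terms, one from each factor of
$\ol\nu$. The factor with end $v_t$ must contribute the edge $v_tw_t$. So its
other end is $w_t$, and the rest of its term covers its conditioning set by
cycles. Undoing the subdivisions, we obtain a partition of the $3r$ edges of
the simple graph $G(H)$ into $r$ non-empty $2$-regular subgraphs. Each of them
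has at least three edges, hence is a triangle. By rigidity these triangles are
$T_1, \dots, T_r$. Thus the conditioning sets are the $T_t z_{\rho(t)}$, and
$\nu = \nu_{\pi,\rho}$ for some $\pi$.

This proves~\eqref{eq:Claim} for all monomials other than the
$\nu_{\pi,\rho}$. It also shows that the image of $\nu_{\pi,\rho}$ contains no
$\mu_{\rho'}$ with $\rho' \ne \rho$, and that $\mu_\rho$ can be distributed
over its factors in only one way. A $4$-cycle has coefficient $-2$ in a
symmetric $4 \times 4$ determinant. Hence
$\Lambda(\ol\nu_{\pi,\rho}) = (-2)^r \sgn(\rho)$, as required.
\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

The first two lemmas of this section treat the cubic $F$. The next two give
the lower bound on $\Delta(n)$, and the last one gives the upper bound.

\begin{lemma} \label{CubicIn}
The cubic $F$ belongs to $J_5$.
\end{lemma}

\begin{proof}
Put $\alpha = x_{12}x_{34}$, $\beta = x_{13}x_{24}$, $\gamma = x_{14}x_{23}$
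and $\delta = \beta + \gamma - 2\alpha$. We first establish the identities
\begin{align}
  \sum_{L \subseteq 12} (-1)^{|L|} \, \ol a_{34|L} \, \ol p_{(12 \setminus L)K}
    &= \delta \, \ol a_{12|K} \qquad \text{for all } K \subseteq 34,
    \label{eq:Id1} \\
  \sum_{K \subseteq 34} (-1)^{|K|} \, \ol a_{12|K} \, \ol a_{12|34 \setminus K}
    &= -2(\alpha - \beta)(\alpha - \gamma) =: q. \label{eq:Id2}
\end{align}
Differentiating $\ol p_K$ or $\ol a_{ij|K}$ by $x_{kk}$ deletes $k$ from $K$
if $k \in K$, and gives zero otherwise. Therefore~\eqref{eq:Id2} does not
depend on the diagonal and~\eqref{eq:Id1} does not depend on $x_{11}$ or
$x_{22}$: the terms of the derivatives cancel in pairs. For $k \in 34$, the
derivative of~\eqref{eq:Id1} by $x_{kk}$ is trivial or is the same identity
for a smaller set $K$. So it suffices to check both identities on matrices
with zero diagonal. There we have
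\begin{gather*}
  \ol p_i = 0, \qquad \ol p_{ij} = -x_{ij}^2, \qquad
  \ol p_{ijk} = 2 x_{ij} x_{ik} x_{jk}, \qquad
  \ol p_{1234} = (\beta + \gamma - \alpha)^2 - 4\beta\gamma, \\
  \ol a_{ij|k} = -x_{ik}x_{jk}, \qquad
  \ol a_{12|34} = x_{34}(\beta + \gamma - \alpha), \qquad
  \ol a_{34|12} = x_{12}(\beta + \gamma - \alpha).
\end{gather*}
For $K = \emptyset$, $3$ and $34$, the left-hand side of~\eqref{eq:Id1}
becomes, respectively,
\begin{align*}
  -x_{12}\alpha + x_{12}(\beta + \gamma - \alpha) &= \delta \, x_{12}, \\
  x_{13}x_{23}(2\alpha - \gamma - \beta) &= -\delta \, x_{13}x_{23}, \\
  x_{34}\bigl( \ol p_{1234} + 4\beta\gamma
    - \alpha(\beta + \gamma - \alpha) \bigr)
    &= \delta \, x_{34}(\beta + \gamma - \alpha).
\end{align*}
The case $K = 4$ is symmetric to $K = 3$. The left-hand side of~\eqref{eq:Id2}
becomes $2\alpha(\beta + \gamma - \alpha) - 2\beta\gamma = q$.

Let $\partial$ be the derivation with $\partial x_{ij} = x_{i5}x_{j5}$ for
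$i,j \in 1234$. Expanding along row and column $5$ gives
$\ol a_{12|5K} = x_{55} \, \ol a_{12|K} - \partial \ol a_{12|K}$. Write
$F = F_1 - F_2$ according to the two terms in the parentheses
of~\eqref{eq:Cubic}. By~\eqref{eq:Id1} and~\eqref{eq:Id2},
\[
  \ol F_1 = \delta \sum_{K \subseteq 34} (-1)^{|K|} \,
    \ol a_{12|5K} \, \ol a_{12|34 \setminus K}
  = \delta \left( x_{55} \, q - \tfrac12 \partial q \right).
\]
The permutation $(1\;3)(2\;4)$ maps $F_1$ to $F_2$. It fixes $\alpha$, $\beta$
and $\gamma$ and commutes with $\partial$. Hence $\ol F_1 = \ol F_2$.
\end{proof}

\begin{lemma} \label{CubicOut}
The cubic $F$ does not belong to $Q_5$.
\end{lemma}

\begin{proof}
Let $V$ be the space of cubic forms of weight $(3,3,3,3,2)$. It contains $F$
and is preserved by $s_1, \dots, s_4$. The square $s_k^2$ fixes the variables
with end $k$ and negates all others. Each $k \in 1234$ is an end of one or of
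three factors of any monomial in $V$, so $s_k^2$ is the identity on $V$. Thus
the $s_Z$ with $Z \subseteq 1234$ form a group which permutes the monomials of
$V$ up to sign. Consider
\[
  u = a_{34|12} \, a_{12|5} \, p_{34}, \qquad
  u' = a_{34|12} \, a_{15|} \, a_{25|34}.
\]
In both, $s_k$ moves the index $k$ between the two factors of which it is not
an end, and changes the sign. So the two orbits are disjoint and consist of
$16$ different monomials each. Consequently there is a linear functional
$\lambda$ on $V$ which is invariant under the group, has $\lambda(u) = 1$ and
$\lambda(u') = -1$, and vanishes on all monomials outside these orbits. We have
$F_1 = \sum_Z s_Z(u)$, while $F_2$ meets neither orbit. Hence
$\lambda(F) = 16$.

It remains to show that $\lambda(yf) = 0$ whenever $y$ is a variable,
$f \in J_5$ is a form of degree two and $yf \in V$. If $y$ is principal or has
the end $5$, then four indices have odd weight in $f$, and $f = 0$ by
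Lemma~\ref{Quadrics}(1). If $y$ divides no monomial of the two orbits, then
$\lambda(yf) = 0$ by definition. Otherwise $y = a_{34|L}$ with
$L \subseteq 12$ or $y = a_{12|5K}$ with $K \subseteq 34$. By invariance of
$\lambda$ only two cases have to be checked.

If $y = a_{34|12}$, then Lemma~\ref{Quadrics}(2) applies with $ij = 12$ and
$M = 345$, and
\[
  \lambda(yf) = \sum_{K \subseteq 34} (-1)^{|K|} (b_{5K} - c_{5,K})
  = \sum_{K \subseteq 34} (-1)^{|K|}
    \bigl( \phi(K) - \phi(34 \setminus K) \bigr) = 0.
\]
If $y = a_{12|345}$, then it applies with $ij = 34$ and $M = 12$, and
\[
  \lambda(yf) = \sum_{L \subseteq 12} (-1)^{|L|} \, b_L
  = \sum_{L \subseteq 12} (-1)^{|L|}
    \bigl( \phi(L) - \phi(12 \setminus L) \bigr) = 0. \qedhere
\]
\end{proof}

We now return to the setting of Section~\ref{sec:Epsilon}. For positive
integers $A$ and $\ell$ choose the parameters
\begin{equation} \label{eq:Parameters}
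  m = \ell^2, \qquad d = A\ell^3, \qquad
  r_0 = \left\lfloor \Bigl( \frac{\ell}{44A} \Bigr)^{3} \right\rfloor.
\end{equation}
We need many $r_0$-rigid systems of size $d$. Two different partitions of a
tripartite graph into triangles give rise to a Latin bitrade, and we borrow
the encoding of bitrades by permutations from design theory~\cite{CDH08}. Let
$\cyc(\sigma)$ be the number of cycles of a permutation, including fixed
points. Ree's theorem~\cite{Ree71} states, in the case of three permutations,
that if $\sigma$ and $\tau$ generate a transitive subgroup of $\Sym_s$, then
\begin{equation} \label{eq:Ree}
  \kappa(\sigma,\tau) :=
  \cyc(\sigma) + \cyc(\tau) + \cyc(\tau\sigma^{-1}) \le s + 2.
\end{equation}

\begin{lemma} \label{ManySystems}
For fixed $A$ and all sufficiently large $\ell$, there are at least
$\frac12 \bigl( \frac{\ell^3}{4A} \bigr)^d$ systems of size $d$ which are
$r_0$-rigid.
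\end{lemma}

\begin{proof}
Call an inclusion-minimal non-rigid system an \emph{obstruction}. It has at
least two triples. We first show that the number $o_s$ of obstructions of size
$s \le \ell^3$ satisfies
\begin{equation} \label{eq:Obstructions}
  o_s \le m^2 \bigl( 11 \, m \, s^{1/3} \bigr)^s.
\end{equation}
An obstruction of size two is a pair of triples with a common edge, so
$o_2 \le 3m^4$. Let $s \ge 3$ and let $H = \{T_1, \dots, T_s\}$ be an
obstruction with numbered triples $T_t = u^1_t u^2_t u^3_t$. By minimality
they are edge-disjoint, so $G(H)$ has a second partition $H'$ into triangles.
Let $T'_t \in H'$ be the triangle which contains the edge $u^1_t u^2_t$.
Define $\sigma, \tau \in \Sym_s$ by requiring that $T'_t$ shares its
$U^2U^3$-edge with $T_{\sigma(t)}$ and its $U^1U^3$-edge with $T_{\tau(t)}$.
Then
\[
  u^1_t = u^1_{\tau(t)}, \qquad u^2_t = u^2_{\sigma(t)}, \qquad
  u^3_{\sigma(t)} = u^3_{\tau(t)}.
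\]
Hence each pair $(\sigma,\tau)$ arises from at most $m^{\kappa(\sigma,\tau)}$
numbered obstructions. As $t$ runs through an orbit of
$\langle \sigma, \tau \rangle$, the $T_t$ and the $T'_t$ cover the same edges.
For some orbit these two sets of triangles differ, so by minimality the group
is transitive. Since $m s^{-2/3} \ge 1$, inequality~\eqref{eq:Ree} gives
\[
  m^{\kappa} \le \bigl( m s^{-2/3} \bigr)^{s+2} \, s^{2\kappa/3}.
\]
Let $c_1, c_2, c_3$ be the three summands of $\kappa$. The inequality of
arithmetic and geometric means yields
$s^{2\kappa/3} \le \frac13 (s^{c_1+c_2} + s^{c_1+c_3} + s^{c_2+c_3})$. Any two
of $\sigma$, $\tau$ and $\tau\sigma^{-1}$ determine the pair, and
\[
  \sum_{\sigma \in \Sym_s} s^{\cyc(\sigma)} = s(s+1) \cdots (2s-1) \le (2s)^s.
\]
Summing over all transitive pairs we obtain
$s! \, o_s \le m^{s+2} s^{-2s/3} (2s)^{2s}$. This
implies~\eqref{eq:Obstructions}, because $s! \ge (s/e)^s$ and $4e < 11$.

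The rest is the deletion method. Choose $2d$ of the $m^3$ triples uniformly at
random. A given set of $s$ triples is chosen with probability at most
$(2A/\ell^3)^s$. For $s \le r_0$ we have $22As^{1/3}/\ell \le \frac12$. So the
expected number of chosen obstructions of size at most $r_0$ is bounded by
\[
  \ell^4 \sum_{s=2}^{r_0} \Bigl( \frac{22As^{1/3}}{\ell} \Bigr)^s
  \le (22A)^2 \, \ell^2 \sum_{s \ge 2} s^{2/3} \, 2^{2-s} = O(\ell^2).
\]
For large $\ell$ this is less than $d/2$. By Markov's inequality, at least
half of the systems of size $2d$ contain at most $d$ such obstructions.
Deleting one triple from each obstruction shows that every one of these
systems has an $r_0$-rigid subset of size $d$. A system of size $d$ lies in
$\binom{m^3-d}{d}$ systems of size $2d$. So the number we seek is at least
\[
  \frac12 \binom{m^3}{2d} \Big/ \binom{m^3-d}{d}
  = \frac12 \binom{m^3}{d} \Big/ \binom{2d}{d}
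  \ge \frac12 \Bigl( \frac{m^3}{4d} \Bigr)^d. \qedhere
\]
\end{proof}

\begin{lemma} \label{HighDegree}
For $A = 1000$ and all sufficiently large $\ell$, the homomorphism $\psi$ does
not vanish on~$J_N$.
\end{lemma}

\begin{proof}
For each $r_0$-rigid system $H = \{T_1, \dots, T_d\}$, numbered in a fixed
way, put
\[
  f_H = \sum_{\pi, \rho \in \Sym_d} \sgn(\rho)
    \prod_{t=1}^d y_{T_t, \pi(t), \rho(t)}.
\]
The elements
$\psi(f_H) = \pm (d!)^2 \, \eps_1 \cdots \eps_d \, \theta_H \, \eta_1 \cdots \eta_d$
are linearly independent. It is therefore enough to show that the polynomials
$\ol f_H$ are linearly dependent.

Let $\Sym_d \times \Sym_d$ permute the pairs $(v_i,w_i)$ and the indices
$z_j$. Each $\ol f_H$ is invariant under the first factor and alternating
under the second, so it is determined by one coefficient from each orbit of
monomials. We bound the number of orbits which occur.

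Identify the row $v_i$ and the column $w_i$ with a single symbol $o_i$. A term
in the Leibniz expansion of $\ol y_{T,i,j}$ is then a permutation of
$T \cup \{o_i, z_j\}$. Cut its cycles at the elements of $T$. This leaves
three directed arcs, which begin and end in $U$, and possibly some cycles
which avoid $U$. Now forget the subscripts $i$ and $j$. The interior of an arc
becomes one of the five words $\emptyset$, $o$, $z$, $oz$, $zo$, so there are
at most $5(3m)^2$ types of arcs. There are three types of cycles avoiding $U$,
namely $(o)$, $(z)$ and $(o\,z)$.

A term of $\ol f_H$ consists of $3d$ arcs and at most $d$ cycles of each type,
and it uses every $o_i$ and every $z_j$ exactly once. Two terms with the same
multiset of types thus differ only by the subscripts, and their monomials lie
in the same orbit. For $\ell \ge A$ we have $d \le m^2$, so the span of the
$\ol f_H$ has dimension at most
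\[
  (d+1)^3 \binom{45m^2 + 3d}{3d}
  \le (d+1)^3 \Bigl( \frac{16 e \, m^2}{d} \Bigr)^{3d}
  \le (d+1)^3 \Bigl( \frac{44\ell}{A} \Bigr)^{3d}.
\]
Since $A^2 > 2 \cdot 4 \cdot 44^3$, the number of systems from
Lemma~\ref{ManySystems} is at least $2^{d-1}/(d+1)^3$ times this bound. That
factor exceeds one for large $\ell$.
\end{proof}

For the upper bound we compare $R = S_N/J_N$ with the homogeneous coordinate
ring $B$ of the Lagrangian Grassmannian. This is the subalgebra of
$\KK[t,\Sigma]$, graded by $t$, which is generated by $t$ and the products of
$t$ with all minors of $\Sigma$. Sending each variable $y$ to $t\,\ol y$
embeds $R$ into $B$. Put $D = \binom{n+1}{2}$. We use two known facts.
\begin{enumerate}
\item[(a)] The ring $B$ is a normal Cohen--Macaulay domain of dimension $D+1$
whose top local cohomology vanishes in non-negative
degrees~\cite[Chapter~3]{BK05}. Hence its Castelnuovo--Mumford regularity is at
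most $D$, and its quotient by a system of parameters of degree $h$ vanishes in
all degrees $\ge h(D+1)$.
\item[(b)] The variables of $S_N$ have no common zero on the Lagrangian
Grassmannian~\cite[proof of Proposition~1.1]{BDKS19}. By the square
trinomials, neither have the $p_K$ alone.
\end{enumerate}

\begin{lemma} \label{Upper}
For $n \ge 2$ we have $\Delta(n) \le (n-1)D(D+1) + 1 \le n^5$.
\end{lemma}

\begin{proof}
By~(b), $D+1$ general linear combinations of the $p_K$ form a system of
parameters of $B$. By~(a), $B$ is therefore a finite $R$-module generated in
degrees at most $D$. A generator of degree $j \le D$ equals $t^j g$ for a
polynomial $g \in \KK[\Sigma]$ of degree at most $nj$. The ring $R$ contains
$p_\emptyset = t$ and all $t x_{kl}$. So for $h = (n-1)D$ it contains
$t^{h+j} g$, and we conclude that $p_\emptyset^h B \subseteq R$.

In particular $B$ is the normalization of $R$, and the swaps extend to it.
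Hence $p_K^h B \subseteq R$ for all $K$. General linear combinations of the
$p_K^h$ give a system of parameters of degree $h$ whose ideal in $B$ is
contained in $R$. By~(a), the module $B/R$ vanishes in degrees $\ge h(D+1)$.

The degrees of the minimal generators of $J_N$ are those of the middle term in
the exact sequence
\[
  \Tor_2^{S_N}(B/R, \KK) \longrightarrow \Tor_1^{S_N}(R, \KK)
  \longrightarrow \Tor_1^{S_N}(B, \KK).
\]
The Koszul complex shows that the left term lives in degrees at most
$h(D+1) + 1$. By the regularity bound, the right term lives in degrees at most
$D+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Part~(1) follows from Lemmas~\ref{CubicIn}, \ref{CubicOut} and~\ref{Monotone}.
The upper bound in part~(2) is Lemma~\ref{Upper}.

Take the parameters~\eqref{eq:Parameters} with $A = 1000$ and $\ell$ large. By
Lemma~\ref{HighDegree} there is a form $f \in J_N$ with $\psi(f) \ne 0$. Choose
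one of least degree $r$. Since the kernel of $\psi$ is an ideal, $f$ is a
minimal generator, and $r > r_0$ by Lemma~\ref{LowDegree}. Thus
\[
  \Delta(3\ell^2 + 3000\ell^3) > (\ell/44000)^3
\]
for all large $\ell$. As $\Delta$ is positive and non-decreasing, this gives
$\Delta(n) \ge cn$.

Some monomial of $f$ has a non-zero image under $\psi$. So the weight of $f$
is supported on $U$ and $3r$ further indices. For $n = 3\ell^2 + 3r$,
Lemma~\ref{Monotone} yields $\Delta(n) \ge r = n/3 - \ell^2$. Because
$n > 3r_0$, these values of $n$ are unbounded and $\ell^2 = O(n^{2/3})$.
\end{proof}

\section{Remarks and examples}
\label{sec:Remarks}

Theorem~\ref{MainThm} does not diminish the use of the quadrics in CI
inference. By Proposition~\ref{Saturation}, every relation follows from them
after multiplication with a power of a principal minor, and principal minors
of a covariance matrix never vanish. What fails is the analogy with the
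Plücker relations as a presentation of the coordinate ring.

The generators of high degree were obtained by counting, and the constant $c$
which the proof provides is tiny. The degree rises much earlier than this
constant suggests.

\begin{example}[A minimal generator of degree four]
For $L \subseteq 5678$ let $D_L$ be the determinant of the $4 \times 4$ matrix
with rows $i \in 1234$ and columns $j \in 5678$ whose entry is $a_{ij|9}$ if
$j \in L$ and $a_{ij|}$ otherwise. Since
$\ol a_{ij|9} = x_{99}x_{ij} - x_{i9}x_{j9}$, all correction terms in the
columns are multiples of the same vector $(x_{i9})_i$. Multilinearity gives
$\ol D_{jk} = x_{99}^2 \ol D_\emptyset - x_{99}(g_j + g_k)$, where $g_j$
depends only on $j$. Hence
\[
  D_{56} + D_{78} - D_{57} - D_{68} \in J_9.
\]
The four determinants have no monomial in common, so this quartic is not zero.
If it were not a minimal generator, then $J_9$ would contain a non-zero cubic
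form with weight $1$ on six of the indices $1, \dots, 8$, weight zero on the
other two, and weight $2$ or $4$ on the index $9$. After a swap the last
weight is $2$. Then each monomial has the shape
$a_{ij|9} \, a_{kl|} \, a_{k'l'|}$, and the term
$x_{i9}x_{j9}x_{kl}x_{k'l'}$ of its image cannot cancel. So there is no such
cubic, and $\Delta(9) \ge 4$.
\end{example}

The proof of Lemma~\ref{CubicIn} explains where the cubic $F$ comes from. The
factor $\delta$ is a sum of $2 \times 2$ minors with disjoint rows and columns.
If these minors were available as variables, $F$ would follow from quadrics.
One may thus hope to rescue the conjecture by admitting minors which are
slightly further from being principal. This does not work either.

\begin{proposition}
Fix $k \ge 1$. Consider the ideal of homogeneous relations among all minors
$\det \Sigma_{IK,I'K}$ with $I$, $I'$, $K$ disjoint and $|I| = |I'| \le k$. It
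has a minimal generator of degree at least $c_k n$, where $c_k > 0$ depends
only on $k$.
\end{proposition}

\begin{proof}
Call the elements of $II'$ the ends of the minor. Weights and
Lemma~\ref{Monotone} carry over verbatim. In Section~\ref{sec:Epsilon} take
$kd$ pairs $(v_i,w_i)$, divided into $d$ blocks of size $k$. Let $\Gamma$ be
the symmetric matrix on these $2kd$ indices with entry $\eps_i$ at $v_iw_i$
and zeros elsewhere. If a variable has $2k$ ends, all among these indices, and
$K = Tz_j$, let $\psi$ send it to $\det \Gamma_{I,I'} \cdot \theta_T \eta_j$.
Send all other variables to zero.

In the proof of Lemma~\ref{LowDegree}, the basis element now involves $kr$ of
the $\eps_i$, and we put the corresponding $kr$ isolated edges into
$\mu_\rho$. Their $2kr$ vertices again exhaust the ends of all $r$ factors. No
edge of $\mu_\rho$ joins an end to a conditioning set, so each factor
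contributes a term of $\det \Sigma_{I,I'} \cdot \det \Sigma_{K,K}$. The first
determinants yield the same coefficient as the $\det \Gamma_{I,I'}$, and the
argument for the second ones is unchanged. This proves~\eqref{eq:Claim}.

In the proof of Lemma~\ref{HighDegree}, let $y_{T,i,j}$ be the minor with
$K = Tz_j$ for which $I$ and $I'$ are the $v$'s and the $w$'s of block $i$,
and let the first factor $\Sym_d$ permute the blocks. The Leibniz terms are
now permutations of $k+4$ symbols. The numbers of words and of cycle types,
which were five and three, become constants depending on $k$. The dimension
bound turns into $(d+1)^C (C\ell/A)^{3d}$ with $C = C(k)$. Any $A$ with
$A^2 > 8C^3$ completes the proof as before.
\end{proof}

Two problems are left open. We have not determined the exact order of growth
of $\Delta(n)$, and we expect the upper bound in Lemma~\ref{Upper} to be far
from the truth. We also do not have a complete list of generators in any case
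where the quadrics fail.

\begin{question}
Is $\Delta(n) = O(n)$?
\end{question}

\begin{question}
Is $J_5$ generated by quadrics and cubics?
\end{question}

\end{document}
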